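\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\numberwithin{equation}{section}

\def\Om{\Omega}
\def\om{\omega}
\def\e{\varepsilon}
\def\l{\lambda}
\def\p{\partial}
\def\k{\kappa}
\def\z{\zeta}
\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\def\hH{\widehat{\mathcal{H}}_\e}
\def\Odr{\mathcal{O}}
\def\di{\,\mathrm{d}}
\def\vc{\boldsymbol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title{Eigenvalue expansions for the Dirichlet Laplacian in thin rods:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet Laplacian in a thin finite rod which is bent and
twisted. Borisov and Cardone stated complete asymptotic expansions for a
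two-parameter family of its eigenvalues and for its first eigenfunctions.
Their argument needs the formal eigenfunction to vanish at the ends of the
rod. We give a short proof of their theorems under this condition, and show
by an example that without it both theorems are false. For the lowest series
of eigenvalues the same proof, with a boundary layer, gives complete
expansions for every rod. For the higher series a two-term formula always
holds, and in general there is no third term.
\end{abstract}

\section*{Introduction}

The low spectrum of a thin domain is usually governed by an operator in fewer
variables. We refer to the survey \cite{Gr} for thin tubes and to the book
\cite{MNP} for the general asymptotic methods. For planar domains of variable
width, two terms of the Dirichlet eigenvalues were found in \cite{FS} and
complete expansions in \cite{BF}.

Tubes without ends are well understood. Duclos and Exner \cite{DE} expanded
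the discrete eigenvalues of an infinite bent tube of circular section. Grushin
treated twisted tubes, both closed \cite{G1} and infinite \cite{G2}.
Effective operators of arbitrary accuracy were obtained for much more general
waveguides in \cite{HLT,LT}.

For a finite bent and twisted rod, Bouchitt\'e, Mascarenhas and Trabucho
\cite{BMT} found two terms of the first eigenvalues by $\Gamma$-convergence;
see \cite{FK} for untwisted tubes in any dimension. The work closest to ours
is that of Borisov and Cardone \cite{BC}. They attach a series of eigenvalues
to each simple eigenvalue of the cross-section and state complete expansions
for all of them, and also for the first eigenfunctions.

The purpose of this paper is to simplify the proof of these results. They
cannot be proved as stated, because in that generality they are false: the
approximate eigenfunctions of \cite{BC} need not vanish at the ends of the
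rod. We prove both theorems of \cite{BC}, unchanged, whenever these functions
do vanish there. For the lowest series we need no such condition, and we
obtain complete expansions with corrected coefficients. For the higher series
we show that no change of coefficients repairs the general statement, and we
prove the sharp two-term formula which remains true. We know of no earlier
correction.

The tools are classical. Conjugation by the square root of the Jacobian is
standard for waveguides \cite{DE,FK,HLT}. Boundary layers and approximate
eigenfunctions are used as in \cite{VL,MNP}, and the power series ansatz is
that of \cite{BC}. The counterexample for the higher series is an avoided
crossing in the sense of \cite{NW}.

Section 1 states the results and Section 2 straightens the rod. The expansions
of the eigenvalues are proved in Section 3, and those of the eigenfunctions in
Section 4. Section 5 contains the counterexample and is not needed for the
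rest.

\section{Formulation of the problem and the main results}

We keep the notation of \cite{BC} where possible. Let $\vc r(s)$,
$s\in[0,s_0]$, be the arc length parametrization of a smooth curve in
$\mathbb{R}^3$ without self-intersections. Let $(\vc\tau,\vc\eta,\vc\beta)$ be
a smooth orthonormal frame along it with $\vc\tau=\vc r'$, so that
\begin{equation}\label{frame}
\vc\tau'=\k_1\vc\eta-\k_2\vc\beta,\qquad
\vc\eta'=-\k_1\vc\tau+\k_3\vc\beta,\qquad
\vc\beta'=\k_2\vc\tau-\k_3\vc\eta
\end{equation}
with smooth functions $\k_j(s)$. Fix a bounded domain
$\om\subset\mathbb{R}^2$ with $C^\infty$ boundary and put
\[
\Om:=(0,s_0)\times\om,\quad \Om^{(t)}:=(t,s_0-t)\times\om,\quad
x_\e(s,\xi):=\vc r(s)+\e\xi_2\vc\eta(s)+\e\xi_3\vc\beta(s).
\]
For small $\e>0$ the map $x_\e$ is injective. The rod is
$\Om_\e:=x_\e(\Om)$, and $\cH_\e$ is the Dirichlet Laplacian in
$L_2(\Om_\e)$. The \emph{ends} are the sections $s=e$, where
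$e\in\{0,s_0\}$, and the \emph{lateral surface} is $(0,s_0)\times\p\om$.

Let $\cS$ be the Dirichlet Laplacian in $\om$, with eigenvalues
$\l_1<\l_2\leqslant\ldots$ and real orthonormal eigenfunctions $\phi_n$.
Throughout, $\l_n$ is a simple eigenvalue. We write
\begin{gather*}
\cR:=\xi_3\p_{\xi_2}-\xi_2\p_{\xi_3},\qquad
C_n:=\|\cR\phi_n\|^2_{L_2(\om)},\qquad \k^2:=\k_1^2+\k_2^2,\\
q:=\k_1\xi_2-\k_2\xi_3,\qquad p:=1-\e q,\qquad
\cL_n:=-\frac{d^2}{ds^2}+C_n\k_3^2-\frac{\k^2}{4},
\end{gather*}
where $\cL_n$ acts in $L_2(0,s_0)$ with Dirichlet conditions. Its eigenvalues
$\l_0^{(n,1)}<\l_0^{(n,2)}<\ldots$ are simple. For given $n$ and $m$, let
$\Psi_0$ be a real normalized eigenfunction for $\l_0^{(n,m)}$, and let
$\psi_0:=\Psi_0(s)\phi_n(\xi)$.

In \cite[Lemma 3.1]{BC} the equation $-\Delta\psi=\l\psi$, written in the
variables $(s,\xi)$, is solved by formal series
\begin{equation}\label{BCs}
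\mathring\l=\e^{-2}\l_n+\sum_{i\geqslant0}\e^i\mathring\l_i,\qquad
\mathring\psi=\sum_{i\geqslant0}\e^i\mathring\psi_i,\qquad
\mathring\l_0=\l_0^{(n,m)},\quad\mathring\psi_0=\psi_0 .
\end{equation}
The functions $\mathring\psi_i\in C^\infty(\overline\Om)$ vanish on the
lateral surface, and at each end they are orthogonal to $\phi_n$ in
$L_2(\om)$. We use these properties only to identify our coefficients with
theirs. Theorem 1.1 of \cite{BC} asserts that $\mathring\l$ is the expansion
of an eigenvalue. Theorem 1.2 of \cite{BC} asserts that for $n=1$ this is the
$m$th eigenvalue, that it is simple, and that $\mathring\psi$ is the expansion
of its eigenfunction in $W_2^1(\Om)$ and in $C^k(\overline{\Om^{(t)}})$. The
proofs use, but do not verify, the condition
\begin{equation}\label{E}
\mathring\psi_i(0,\cdot)=\mathring\psi_i(s_0,\cdot)=0\quad\text{for all } i.
\end{equation}

\begin{thrm}\label{th1}
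Let $\l_n$ be simple and $m\geqslant1$.

\textup{(i)} If $n=1$, or if \eqref{E} holds, then $\cH_\e$ has an eigenvalue
with the asymptotic expansion
\begin{equation}\label{main}
\l_\e^{(n,m)}\sim\e^{-2}\l_n+\sum_{i\geqslant0}\e^i\l_i^{(n,m)}.
\end{equation}
The coefficients are given by \eqref{mu}. In particular,
\begin{equation}\label{l1}
\begin{aligned}
\l_1^{(n,m)}&=\int_\Om\big(Q\psi_0^2+2\k_3^2\,q\,(\cR\psi_0)^2\big)\di s\di\xi,\\
Q&:=\Big(2\l_0^{(n,m)}-\big(2C_n-\tfrac12\big)\k_3^2\Big)q
+\tfrac12\p_s^2q+\tfrac12\k_3'\,\cR q .
\end{aligned}
\end{equation}
One has $\l_i^{(n,m)}=\mathring\l_i$ for $i\leqslant2$, and for all $i$ if
\eqref{E} holds.

\textup{(ii)} Condition \eqref{E} holds if, at both ends, the derivatives of
$\k_1,\k_2$ of odd order and the derivatives of $\k_3$ of even order,
including order zero, vanish.

\textup{(iii)} For every rod there is an eigenvalue
$\e^{-2}\l_n+\l_0^{(n,m)}+\Odr(\e)$. If $\k_3(0)=\k_3(s_0)=0$, there is an
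eigenvalue $\e^{-2}\l_n+\l_0^{(n,m)}+\e\l_1^{(n,m)}+\Odr(\e^2)$.
\end{thrm}

Formula \eqref{l1} is the one in \cite{BC}. Part (ii) applies, for example, if
near each end the rod is untwisted and is either straight or circular.

Fix a smooth function $\chi$ on $[0,\infty)$ which equals $1$ near $0$ and
vanishes on $[s_0/2,\infty)$.

\begin{thrm}\label{th2}
For every rod, every $M\geqslant1$ and all sufficiently small $\e$, the first
$M$ eigenvalues of $\cH_\e$ are simple and equal $\l_\e^{(1,m)}$,
$m=1,\dots,M$. Suitably normalized, their eigenfunctions $\psi_\e$ satisfy
\begin{equation}\label{ef}
p^{1/2}\,\psi_\e\circ x_\e\sim\sum_{i\geqslant0}\e^i\Big(v_i(s,\xi)
+\sum_{e}\chi(|s-e|)\,w_i^e\big(\e^{-1}|s-e|,\xi\big)\Big)
\end{equation}
in $W_2^1(\Om)$, where $v_0=\psi_0$ and the terms are given by
Lemma~\ref{rec}. With the boundary layers $w_i^e$ omitted, the expansion holds
in $C^k(\overline{\Om^{(t)}})$ for all $k\geqslant0$ and $t\in(0,s_0/2)$.
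Under \eqref{E} the layers vanish and, after a change of normalization,
$\psi_\e\circ x_\e\sim\mathring\psi$ in all these norms.
\end{thrm}

Thus under \eqref{E} both theorems of \cite{BC} hold as stated. By the trace
theorem, \eqref{E} is also necessary for
$\psi_\e\circ x_\e\sim\mathring\psi$ in $W_2^1(\Om)$. The last theorem shows
that the changes we have made cannot be avoided.

\begin{thrm}\label{th3}
There are smooth domains $\om$ for which $\l_2$ is simple and
$(\cR\phi_2,\phi_1)\ne0$. Take such a domain and a straight twisted rod with
$\k_1=\k_2=0$, $\k_3(0)\neq0$, $\k_3(s_0)=0$. Let $m\geqslant1$.

\textup{(i)} For $n=1$ condition \eqref{E} fails and $\mathring\l_3=0$,
whereas
\begin{equation}\label{l3}
\l_3^{(1,m)}=4\k_3(0)^2\,\Psi_0'(0)^2\,
\big\|(\cS-\l_1)^{-3/2}\cR\phi_1\big\|^2_{L_2(\om)}>0 .
\end{equation}

\textup{(ii)} For every real $c$,
\[
\limsup_{\e\to0}\ \e^{-1}\dist\big(\e^{-2}\l_2+\l_0^{(2,m)}+\e c,\ \spec\cH_\e\big)>0 .
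\]
\end{thrm}

By (i) and Theorem~\ref{th2}, both theorems of \cite{BC} fail for $n=1$. By
(ii), for $n=2$ no eigenvalue has an expansion \eqref{main}, whatever the
coefficients with $i\geqslant1$, and the error $\Odr(\e)$ in
Theorem~\ref{th1}(iii) is sharp.

Our proof is shorter than that of \cite{BC} for three reasons. First, after
the conjugation the operator has no term of order $\e^{-1}$. All steps of the
recursion are then alike, and \eqref{l1} is a single matrix element. Second,
the spectral theorem and one coercivity inequality replace the auxiliary
compact operator and the appeal to \cite{BMT}. Third, a rescaling reduces the
$C^k$ bounds to the usual local elliptic estimate. If \eqref{E} is assumed,
the boundary layers can be omitted altogether.

\section{Change of variables}

From now on $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L_2(\Om)$ unless the
functions or a subscript indicate another domain, and $C$ denotes constants
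independent of $\e$.

Put $D:=\p_s+\k_3\cR$. This vector field is divergence free, and
\eqref{frame} gives $Dx_\e=p\vc\tau$. Hence $p^{-1}D$, $\e^{-1}\p_{\xi_2}$,
$\e^{-1}\p_{\xi_3}$ are the derivatives along $\vc\tau,\vc\eta,\vc\beta$, the
volume element is $\e^2p\di s\di\xi$, and
\[
\Delta_x=p^{-1}Dp^{-1}D+\e^{-2}p^{-1}\operatorname{div}_\xi p\nabla_\xi .
\]
Since $p$ is affine in $\xi$, we have
$p^{-1/2}\operatorname{div}_\xi p\nabla_\xi\,p^{-1/2}=\Delta_\xi+\e^2\k^2/(4p^2)$.
So the unitary map $\psi\mapsto\e p^{1/2}\psi\circ x_\e$ turns $\cH_\e$ into
\begin{equation}\label{H}
\hH=\e^{-2}\cS+B_\e,\qquad
B_\e:=-p^{-1/2}Dp^{-1}Dp^{-1/2}-\frac{\k^2}{4p^2}.
\end{equation}
Its form domain is $\mathring W_2^1(\Om)$, and its domain contains
$W_2^2(\Om)\cap\mathring W_2^1(\Om)$. The coefficients of $B_\e$ are smooth up
to $\e=0$, and its Taylor series $\sum\e^jB_j$ begins with
\begin{equation}\label{B}
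B_0=-D^2-\tfrac14\k^2,\qquad
B_1=-2DqD-\tfrac12\big((D^2q)+\k^2q\big).
\end{equation}
As $\cR$ is antisymmetric, $(\cR\phi_n,\phi_n)=0$ and
$(\cR^2\phi_n,\phi_n)=-C_n$. Therefore
\begin{equation}\label{PBP}
(B_0(\Phi\phi_n),\phi_n)_{L_2(\om)}=\cL_n\Phi\quad\text{for } \Phi=\Phi(s).
\end{equation}

\begin{lmm}\label{lim}
Suppose that, along a sequence $\e\to0$, we have $\nu_\e\to\nu$,
$u_\e\to\Psi(s)\phi_n$ weakly in $L_2(\Om)$, and
$\|(\hH-\e^{-2}\l_n-\nu_\e)u_\e\|\to0$. Then $\Psi$ is in the domain of
$\cL_n$ and $\cL_n\Psi=\nu\Psi$.
\end{lmm}

\begin{proof}
For $\Phi$ in the domain of $\cL_n$ we have
$(\hH-\e^{-2}\l_n)\Phi\phi_n\to B_0\Phi\phi_n$ in $L_2(\Om)$. Pairing with
$u_\e$ and using \eqref{PBP} gives $(\Psi,(\cL_n-\nu)\Phi)=0$. Since $\cL_n$
is self-adjoint, the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{th1}}

We first construct the series and then show that its partial sums are
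approximate eigenfunctions. Fix $n,m$ and write $\mu_i$ for $\l_i^{(n,m)}$.
Let $P_<$, $P$, $P_>$ be the orthogonal projections in $L_2(\om)$ onto the
$\phi_k$ with $k<n$, $k=n$, $k>n$. Inverse powers of $\cS-\l_n$ are taken on
the orthogonal complement of $\phi_n$.

The series $\e^{-2}\l_n+\sum\e^i\mu_i$ and $\sum\e^iv_i$ formally solve the
eigenvalue equation for \eqref{H} if
\begin{equation}\label{out}
(\cS-\l_n)v_i=F_i:=\sum_{j=0}^{i-2}(\mu_j-B_j)v_{i-2-j}.
\end{equation}
Near an end $e$ put $\z:=|s-e|/\e$. The operator $\e^2B_\e$ is a polynomial of
degree two in $\e\p_s$ and $\p_\xi$ with coefficients smooth in $(\e,s,\xi)$,
and it reduces to $-(\e\p_s)^2$ at $\e=0$. Taylor's formula gives
\begin{equation}\label{M}
\e^2\Big(\hH-\e^{-2}\l_n-\sum_i\e^i\mu_i\Big)
\sim-\p_\z^2+\cS-\l_n-\sum_{j\geqslant1}\e^jM_j^e .
\end{equation}
Here $M_j^e$ has order at most two in $(\z,\xi)$, has polynomial coefficients,
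and involves only $\mu_{j-2}$ among the $\mu_i$. The equations for a layer
$\sum\e^iw_i^e(\z,\xi)$ are thus
\begin{equation}\label{in}
(-\p_\z^2+\cS-\l_n)w_i^e=\sum_{j=1}^iM_j^ew_{i-j}^e
\quad\text{in }\Pi:=(0,\infty)\times\om .
\end{equation}
Let $X$ be the space of functions $w$ which vanish on $(0,\infty)\times\p\om$
and satisfy $\z^jw\in W_2^2(\Pi)$ for all $j\geqslant0$.

\begin{lmm}\label{layer}
Let $\z^jf\in L_2(\Pi)$ for all $j\geqslant0$, and let $g$ be in the domain of
$\cS$. There is exactly one $w\in X$ with $(-\p_\z^2+\cS-\l_n)w=f$ and
$P_>w(0,\cdot)=P_>g$. If $f=0$, then $w=P_>w$.
\end{lmm}

\begin{proof}
For $k\leqslant n$ put $a=\sqrt{\l_n-\l_k}$. The equation for the coefficient
of $\phi_k$ has exactly one decaying solution,
\[
-\int_\z^\infty\frac{\sin a(t-\z)}{a}\,(f(t,\cdot),\phi_k)\di t ,
\]
where the kernel is $t-\z$ if $a=0$. So we may assume $f=P_>f$ and $g=P_>g$.
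After subtracting $\exp(-\z)g$ from $w$, we may also assume $g=0$. Extend $f$
as an odd function of $\z$, and define $w$ by its Fourier transform
$\widehat w(\sigma)=(\sigma^2+\cS-\l_n)^{-1}\widehat f(\sigma)$. On the range
of $P_>$ we have $\cS\geqslant\l_{n+1}>\l_n$, so each operator
$(1+\sigma^2+\cS)\,\p_\sigma^j(\sigma^2+\cS-\l_n)^{-1}$ is bounded uniformly
in $\sigma$. All $\sigma$-derivatives of $\widehat f$ are square integrable.
Hence $w\in X$, and $w(0,\cdot)=0$ because $w$ is odd. Uniqueness is clear for
each coefficient $(w,\phi_k)$.
\end{proof}

\begin{lmm}\label{rec}
There are numbers $\mu_i$, functions $v_i\in C^\infty(\overline\Om)$ vanishing
on the lateral surface, and functions $w_i^e\in X$ which satisfy \eqref{out},
\eqref{in} and
\begin{equation}\label{g}
g_i^e:=v_i(e,\cdot)+w_i^e(0,\cdot)\in\operatorname{Ran}P_< ,
\end{equation}
with $\mu_0=\l_0^{(n,m)}$, $v_0=\psi_0$, $w_0^e=0$. The number $\mu_1$ is
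given by \eqref{l1}.
\end{lmm}

\begin{proof}
We have $F_0=F_1=0$, and $PF_2=0$ by \eqref{PBP}. Suppose that all terms of
index less than $i$ are known and that $PF_j=0$ for $j\leqslant i+1$.

(a) Solve \eqref{out} by $v_i=v_i^\perp+\Psi_i(s)\phi_n$, where
$v_i^\perp:=(\cS-\l_n)^{-1}F_i$ and $\Psi_i$ is still free. The function
$v_i^\perp$ is smooth by elliptic regularity in $\om$.

(b) Solve \eqref{in} by Lemma~\ref{layer} with $g=-v_i^\perp(e,\cdot)$. Then
$P_>g_i^e=0$.

(c) By \eqref{PBP}, the remaining conditions $PF_{i+2}=0$ and $Pg_i^e=0$ read
\begin{gather}
(\cL_n-\mu_0)\Psi_i=\mu_i\Psi_0+f_i,\qquad
\Psi_i(e)=-(w_i^e(0,\cdot),\phi_n),\label{ode}\\
f_i:=\Big(\sum_{j=1}^{i-1}\mu_jv_{i-j}-\sum_{j=1}^{i}B_jv_{i-j}
-B_0v_i^\perp,\ \phi_n\Big)_{L_2(\om)}.\nonumber
\end{gather}
By the Fredholm alternative, \eqref{ode} is solvable exactly when
\begin{equation}\label{mu}
\mu_i=\big[\Psi_i\Psi_0'\big]_0^{s_0}-(f_i,\Psi_0),
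\end{equation}
the boundary values of $\Psi_i$ being those prescribed in \eqref{ode}. We take
the solution orthogonal to $\Psi_0$. This completes the induction.

For $i=1$ we get $v_1^\perp=0$, $w_1^e=0$ and, by \eqref{B},
\[
\mu_1=(B_1\psi_0,\psi_0)
=\int_\Om\Big(2q(D\psi_0)^2-\tfrac12(D^2q+\k^2q)\psi_0^2\Big)\di s\di\xi .
\]
The equation for $\Psi_0$ and the identity $\cR^2q=-q$ give
\begin{align*}
2(D\psi_0)^2&=\p_s^2(\psi_0^2)+\big(2\mu_0-2C_n\k_3^2+\tfrac12\k^2\big)\psi_0^2
+\k_3\p_s\cR(\psi_0^2)+2\k_3^2(\cR\psi_0)^2,\\
D^2q&=\p_s^2q+\k_3'\cR q+2\k_3\p_s\cR q-\k_3^2q .
\end{align*}
Since $\psi_0^2$ vanishes to second order on $\p\Om$, the derivatives can be
moved off it without boundary terms. The result is \eqref{l1}.
\end{proof}

Let $i_*\leqslant\infty$ be the first index $i$ for which $v_i$ does not
vanish at both ends. Step (b) shows inductively that
\begin{equation}\label{star}
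w_i^e=0,\ \ g_i^e=0\quad(i<i_*),\qquad
w_i^e=P_>w_i^e,\ \ \Psi_i(e)=0\quad(i\leqslant i_*).
\end{equation}
Since $v_1^\perp=0$, we have $i_*\geqslant2$. Since $\Psi_0(e)=\Psi_0''(e)=0$,
\begin{equation}\label{v2}
v_2(e,\cdot)=2\k_3(e)\Psi_0'(e)\,(\cS-\l_n)^{-1}\cR\phi_n .
\end{equation}

\begin{lmm}\label{comp}
After $\mathring\psi$ is multiplied by a scalar series $1+\Odr(\e)$, the
coefficient of $\e^i$ in $p^{1/2}\mathring\psi$ is $v_i$, and
$\mathring\l_i=\mu_i$, for all $i\leqslant i_*$. Condition \eqref{E} is
equivalent to $i_*=\infty$, and it holds under the hypothesis of
Theorem~\ref{th1}\textup{(ii)}.
\end{lmm}

\begin{proof}
The coefficients $\tilde v_i$ of $p^{1/2}\mathring\psi$ solve \eqref{out} with
$\mathring\l_j$ in place of $\mu_j$. Let $i\leqslant i_*$, and suppose that
$\tilde v_j=v_j$ and $\mathring\l_j=\mu_j$ for $j<i$. Then the
$\mathring\psi_j$ with $j<i$ vanish at the ends. So
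$\tilde v_i=\mathring\psi_i$ there, and $P\tilde v_i=0$ there. By
\eqref{star}, steps (a) and (c) are the same for $\tilde v_i$ as for $v_i$.
Hence $\mathring\l_i=\mu_i$, and $\tilde v_i-v_i$ is a multiple of $\psi_0$,
which a factor $1+c\e^i$ removes. This proves the first claim and the
equivalence.

Call a smooth function odd (even) if all its $s$-derivatives of even (odd)
order vanish at the ends. Under the hypothesis, $q$ and $\k^2$ are even and
$\k_3$ is odd. Then $D$ changes parity and every $B_j$ preserves it. If the
$v_j$ with $j<i$ are odd, then so are $v_i^\perp$ and $f_i$, and $\Psi_i(e)=0$
by \eqref{star}. Repeated differentiation of \eqref{ode} shows that $\Psi_i$
is odd; the same argument starts the induction with $\Psi_0$. So all $v_i$ are
odd and $i_*=\infty$.
\end{proof}

For $N\geqslant2$ put $\Lambda_N:=\e^{-2}\l_n+\sum_{i=0}^{N-2}\e^i\mu_i$,
$V_N:=\sum_{i=0}^N\e^iv_i$ and
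\[
U_N:=V_N+\sum_e\chi(|s-e|)\Big(\sum_{i=0}^N\e^iw_i^e(\z,\xi)
-\e^N\cos\big(\z\sqrt{\l_n-\cS}\,\big)g_N^e\Big).
\]
By \eqref{g}, the last term is a finite combination of the functions
$\cos(\z\sqrt{\l_n-\l_k})\phi_k$ with $k<n$. It is absent for $n=1$.

\begin{lmm}\label{qm}
If $g_i^e=0$ for all $i<N$ and both $e$, then $U_N$ is in the domain of $\hH$,
$\|U_N\|\to1$, and $\|(\hH-\Lambda_N)U_N\|=\Odr(\e^{N-1})$.
\end{lmm}

\begin{proof}
The function $U_N$ lies in $W_2^2(\Om)$, vanishes on all of $\p\Om$, and tends
to $\psi_0$ in $L_2(\Om)$. We apply the differential expression
$\hH-\Lambda_N$ to its three parts.

By \eqref{out}, $V_N$ contributes $\Odr(\e^{N-1})$, even in every
$C^k(\overline\Om)$.

The remainder in \eqref{M} after order $N$ has coefficients
$\Odr(\e^{N+1}(1+\z)^{N+1})$. Since $w_i^e\in X$ and $\di s=\e\di\z$,
\eqref{in} shows that the layers contribute $\Odr(\e^{N-1/2})$ in $L_2(\Om)$.
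The terms containing derivatives of $\chi$ are smaller than any power of $\e$.

Finally, the cosines are annihilated by $-\p_s^2+\e^{-2}(\cS-\l_n)$. The rest
of $\hH-\Lambda_N$ consists of $\p_s^2$ with a coefficient $\Odr(\e)$ and of
terms with at most one $\p_s$. So this part contributes
$\e^N\Odr(\e^{-1})$.
\end{proof}

By the spectral theorem, Lemma~\ref{qm} gives
\begin{equation}\label{dist}
\dist(\Lambda_N,\spec\cH_\e)=\Odr(\e^{N-1}).
\end{equation}
If $n=1$, then $P_<=0$; if \eqref{E} holds, then $i_*=\infty$. In both cases
all $g_i^e$ vanish, and \eqref{dist} holds for every $N$. By Borel's lemma
there is a function of $\e$ with the expansion \eqref{main}. An eigenvalue
nearest to it has the same expansion. With Lemma~\ref{comp} this proves (i)
and (ii).

In general, \eqref{star} allows any finite $N\leqslant i_*$ in \eqref{dist}.
We always have $i_*\geqslant2$, and $i_*\geqslant3$ by \eqref{v2} if $\k_3$
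vanishes at the ends. This proves (iii). \qed

\section{Proof of Theorem~\ref{th2}}

Here $n=1$. For small $\e$ and $v\in\mathring W_2^1(\Om)$, formula \eqref{H}
gives $(B_\e v,v)\geqslant\frac12\|Dv\|^2-C\|v\|^2$ in the sense of forms. The
form $((\cS-\l_1)v,v)$ equals $\|\nabla_\xi v\|^2-\l_1\|v\|^2$ and is at least
$(\l_2-\l_1)\|v-Pv\|^2$. As $\p_s=D-\k_3\cR$, we obtain
\begin{equation}\label{coer}
\|v\|^2_{W_2^1(\Om)}+\e^{-2}\|v-Pv\|^2
\leqslant C\big((\hH-\e^{-2}\l_1)v,v\big)+C\|v\|^2 .
\end{equation}

Let $\nu_1\leqslant\nu_2\leqslant\ldots$ be the eigenvalues of
$\hH-\e^{-2}\l_1$. They are bounded below by \eqref{coer}, and
Theorem~\ref{th1} gives $\limsup\nu_m\leqslant\l_0^{(1,m)}$. By \eqref{coer}
and Rellich's theorem, every sequence $\e\to0$ has a subsequence along which
$\nu_1,\dots,\nu_m$ converge and their orthonormal eigenfunctions converge in
$L_2(\Om)$ to functions $\Phi_j(s)\phi_1$. By Lemma~\ref{lim}, the $\Phi_j$
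are $m$ orthonormal eigenfunctions of $\cL_1$, so
$\lim\nu_m\geqslant\l_0^{(1,m)}$. Hence $\nu_m\to\l_0^{(1,m)}$ for every $m$.
These limits are distinct. For small $\e$, therefore, the $m$th eigenvalue of
$\cH_\e$ is simple, stays at a fixed positive distance from the others, and
equals $\l_\e:=\l_\e^{(1,m)}$.

Let $u_\e$ be a corresponding normalized eigenfunction of $\hH$, and put
$c_N:=(U_N,u_\e)$. Because of the gap, Lemma~\ref{qm} and the spectral theorem
give $\|U_N-c_Nu_\e\|=\Odr(\e^{N-1})$. Since $c_{N+1}-c_N=\Odr(\e^{N+1})$,
asymptotic summation gives a function $c(\e)$ with $c-c_N=\Odr(\e^{N+1})$ for
all $N$. For the eigenfunction $v_\e:=cu_\e$ we then have
\[
\|v_\e-U_N\|+\|(\hH-\l_\e)(v_\e-U_N)\|=\Odr(\e^{N-1}),
\]
and \eqref{coer} yields $\|v_\e-U_N\|_{W_2^1(\Om)}=\Odr(\e^{N-1})$. The $i$th
term of \eqref{ef} is $\Odr(\e^{i-1/2})$ in $W_2^1(\Om)$. Replacing $N$ by
$N+2$ therefore improves the remainder to $\Odr(\e^{N+1/2})$, which proves
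\eqref{ef}.

Now put $z:=v_\e-V_N$. The layers are smaller than any power of $\e$ in
$L_2(\Om^{(t/2)})$, so $z=\Odr(\e^{N-1})$ in that space. Also $z$ vanishes on
the lateral surface, and $(\hH-\l_\e)z=\Odr(\e^{N-1})$ in every
$C^k(\overline\Om)$. In the variables $(s/\e,\xi)$ the operator
$T:=\e^2(\hH-\l_\e)$ is uniformly elliptic, and its coefficients and all their
derivatives are bounded uniformly in $\e$. On the cylinders
$Q_r=(\z_0-r,\z_0+r)\times\om$ in these variables, the Sobolev embedding and
local regularity up to a smooth Dirichlet boundary
\cite[Sections 8.3, 8.4]{GT} give
\[
\|z\|_{C^k(\overline{Q_1})}\leqslant C\|z\|_{W_2^{k+2}(Q_1)}
\leqslant C\big(\|Tz\|_{W_2^k(Q_2)}+\|z\|_{L_2(Q_2)}\big).
\]
Returning to $s$, we get
$\|z\|_{C^k(\overline{\Om^{(t)}})}=\Odr(\e^{N-k-3/2})$. Since $N$ is
arbitrary, this is the expansion in $C^k$. The last assertion of the theorem
follows from \eqref{star} and Lemma~\ref{comp}. \qed

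\section{Proof of Theorem~\ref{th3}}

For the rectangle $(-1,1)\times(-\frac14,\frac34)$ the eigenvalue $\l_2$ is
simple, and the explicit eigenfunctions give $|(\cR\phi_2,\phi_1)|=\frac13$.
Exhaust the rectangle by an increasing sequence of smooth domains. By the
min-max principle the eigenvalues converge, and $\phi_1,\phi_2$ converge in
$W_2^1$ up to sign. So all late members of the sequence are admissible.

For the rod in question $p=1$ and $\hH=\e^{-2}\cS-D^2$. Thus $B_j=0$ for
$j\geqslant1$, and the recursion gives $\mu_1=0$, $v_1=0$, $v_3^\perp=0$ and
$f_3=0$. By \eqref{v2} we have $v_2(s_0,\cdot)=0$, so
$w_2^{s_0}=w_3^{s_0}=0$. Note also that $\Psi_0'(0)\neq0$.

\medskip
(i) Let $n=1$ and $A:=(\cS-\l_1)^{1/2}$. Since
$(\cR\phi_1,\phi_2)=-(\phi_1,\cR\phi_2)\ne0$, formula \eqref{v2} gives
\[
h:=v_2(0,\cdot)=2\k_3(0)\Psi_0'(0)A^{-2}\cR\phi_1\neq0 .
\]
So $i_*=2$ and \eqref{E} fails. We have $w_2^0=-\exp(-\z A)h$ and
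$M_1^0=2\k_3(0)\cR\p_\z$. By \eqref{in}, the decaying function
$W(\z):=(w_3^0(\z,\cdot),\phi_1)$ satisfies
$W''=2\k_3(0)(\p_\z w_2^0,\cR\phi_1)$. Hence
\[
W(\z)=2\k_3(0)\big(A^{-1}\exp(-\z A)h,\cR\phi_1\big).
\]
Now \eqref{mu} gives $\mu_3=-\Psi_3(0)\Psi_0'(0)=W(0)\Psi_0'(0)$, which is
\eqref{l3}. By Lemma~\ref{comp}, the series \eqref{BCs} may be taken to agree
with ours up to $i=2$. So $\mathring\l_3$ is given by \eqref{mu} with $f_3=0$
and zero boundary values, and $\mathring\l_3=0$.

\medskip
(ii) Let $n=2$ and $\Lambda(\e):=\e^{-2}\l_2+\mu_0+\e c$. Suppose that
$\dist(\Lambda(\e),\spec\hH)=o(\e)$. We find an approximate eigenfunction
orthogonal to $\psi_0$, determine its shape, and test it against $U_2$.

The ordered eigenvalues $E_j(\e)$ of $\hH$ are continuous in $\e$. Given
$\e'>0$, choose $j$ with $E_j(\e')>\Lambda(\e')$. For small $\e$ we have
$E_{j+1}(\e)=\e^{-2}\l_1+\Odr(1)<\Lambda(\e)$. So for some $\e<\e'$ the point
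$\Lambda(\e)$ is the midpoint of $[E_j,E_{j+1}]$, and both these eigenvalues
are nearest to it. Combining their eigenfunctions, we obtain along a sequence
$\e\to0$ real functions $u$ with
\[
\|u\|=1,\qquad(u,\psi_0)=0,\qquad f:=(\hH-\Lambda)u,\qquad\|f\|=o(\e).
\]

Write $u=u_1(s)\phi_1+z$ and $z=u_2(s)\phi_2+y$, where $y=P_>u$. Pairing the
equation with $z$ gives
\[
\|Dz\|^2+\e^{-2}((\cS-\l_2)z,z)
=(f,z)+(\mu_0+\e c)\|z\|^2-(D(u_1\phi_1),Dz).
\]
Since $(u_1'\phi_1,\p_sz)=0$, integration by parts shows that
\[
(D(u_1\phi_1),Dz)=\big(u_1\cR\phi_1,\ \p_s(\k_3z)+\k_3Dz\big).
\]
So the right-hand side of the previous identity is at most
$C(1+\|z\|_{W_2^1})$. As in \eqref{coer}, its left-hand side is at least
$C^{-1}(\|z\|_{W_2^1}^2+\e^{-2}\|y\|^2)-C$. Hence $z$ is bounded in
$W_2^1(\Om)$ and $\|y\|=\Odr(\e)$.

Project the equation onto $\phi_1$ and use
$(\cR u,\phi_1)_{L_2(\om)}=-(z,\cR\phi_1)_{L_2(\om)}$. With
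$k:=\e^{-1}\sqrt{\l_2-\l_1}$, we find that $u_1''+k^2u_1$ is bounded in
$L_2(0,s_0)$. Since $u_1(0)=0$, variation of constants gives
$u_1=a\sin ks+\Odr(\e)$ uniformly, with bounded $a=a(\e)$. In particular
$u_1\to0$ weakly. Along a subsequence $z\to\Psi(s)\phi_2$ in $L_2(\Om)$. By
Lemma~\ref{lim}, $\Psi$ is a multiple of $\Psi_0$, and $(u,\psi_0)=0$ forces
$\Psi=0$. Thus
\begin{equation}\label{wave}
u=a\phi_1\sin ks+o(1)\quad\text{in }L_2(\Om),\qquad a^2\to2/s_0 .
\end{equation}

By \eqref{star} and \eqref{v2} we have $g_2^{s_0}=0$ and $g_2^0=b\phi_1$,
where
\[
b=2\k_3(0)\Psi_0'(0)(\l_1-\l_2)^{-1}(\cR\phi_2,\phi_1)\neq0 .
\]
Return to the proof of Lemma~\ref{qm} with $N=2$. The sum
$V_2=\psi_0+\e^2v_2$ now contributes $\e^2(B_0-\mu_0)v_2$, and the layer
contributes $\Odr(\e^{3/2})$. Differentiating the term
$-\e^2b\chi\phi_1\cos ks$, we get
\[
(\hH-\Lambda)U_2=-\e c\psi_0
-2\e^2kb\,(\chi'\phi_1+\k_3\chi\cR\phi_1)\sin ks+\Odr(\e^{3/2})
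\]
in $L_2(\Om)$. Pair this with $u$, and use \eqref{wave},
$(\cR\phi_1,\phi_1)=0$ and $\int_0^{s_0}\chi'\sin^2ks\di s\to-\frac12$:
\[
o(\e)=(f,U_2)=(u,(\hH-\Lambda)U_2)=\e\,ab\sqrt{\l_2-\l_1}+o(\e).
\]
This contradicts $b\ne0$ and $a^2\to2/s_0$. \qed

\end{document}
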